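\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{quest}{Question}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\arccot}{arccot}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Db}{\overline{\mathcal D}}
\newcommand{\F}{\mathcal F}
\newcommand{\pa}{\partial}
\newcommand{\tw}{\tilde\omega}

\begin{document}

\title[Stability and the dHYM Equation on Hermitian Manifolds]{Numerical Stability and Mean Curvature Flow for the Deformed Hermitian--Yang--Mills Equation on Compact Hermitian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\omega)$ be a compact Hermitian manifold with $\pa\bar\pa\omega=0=\pa\bar\pa(\omega^2)$. We prove a Nakai--Moishezon criterion: the supercritical deformed Hermitian--Yang--Mills equation is solvable in a Bott--Chern class if and only if explicit integrals over subvarieties are positive. For an arbitrary Hermitian metric and an arbitrary phase, we prove that if a solution exists, then the line bundle mean curvature flow, continued through its singularities, becomes smooth and converges to that solution from every initial potential. Singularities do occur, even for supercritical initial data on abelian surfaces.
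\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(X,\omega)$ is a compact connected Hermitian manifold of dimension $n\geq2$, $\chi_0$ is a smooth closed real $(1,1)$-form with Bott--Chern class $[\chi_0]$, and $dd^c=\sqrt{-1}\pa\bar\pa$. The deformed Hermitian--Yang--Mills (dHYM) equation asks for a smooth $\chi\in[\chi_0]$ with
\begin{equation}\label{dhym}
\Theta_\omega(\chi)\coloneqq\sum_{i=1}^n\arctan\lambda_i=\hat\theta,
\end{equation}
where the $\lambda_i$ are the eigenvalues of $\chi$ relative to $\omega$. The constant $\hat\theta\in(-n\frac\pi2,n\frac\pi2)$ is the phase. A phase is supercritical if it exceeds $(n-2)\frac\pi2$, and hypercritical if it exceeds $(n-1)\frac\pi2$.

The equation is the mirror of the special Lagrangian equation \cite{LYZ,MMMS}. Thomas--Yau \cite{TY} predicted that special Lagrangians exist under a stability condition, and that the mean curvature flow finds them. On the complex side, Jacob--Yau \cite{JY} introduced the line bundle mean curvature flow
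\begin{equation}\label{flow}
\pa_tu=\Theta_\omega(\chi_0+dd^cu)-\hat\theta,\qquad u(\cdot,0)=u_0 .
\end{equation}
Collins--Jacob--Yau \cite{CJY} solved the supercritical equation on K\"ahler manifolds, given a supercritical $C$-subsolution in the sense of Sz\'ekelyhidi \cite{Sze}. They conjectured that this hypothesis can be replaced by inequalities between intersection numbers.

The Hermitian theory is due to Lin \cite{Lin}. He proved the a priori estimates for every Hermitian metric. He also proved existence, again given a supercritical $C$-subsolution, for metrics satisfying the condition of Guan--Li \cite{GL},
\begin{equation}\label{GL}
dd^c\omega=0=dd^c(\omega^2).
\end{equation}
Guo--Song \cite{GS} later gave a criterion in terms of subsolutions for general Hermitian metrics. Both results require one to solve a nonlinear differential inequality first. This leaves the following question.

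\begin{quest}
Can the solvability of \eqref{dhym} on a Hermitian manifold be decided by integrals over subvarieties? When a solution exists, does the flow \eqref{flow} find it?
\end{quest}

For a supercritical phase, put $\theta=n\frac\pi2-\hat\theta\in(0,\pi)$. For a real $(1,1)$-form $\alpha$, put
\[
G_p(\alpha)\coloneqq\operatorname{Im}\big(e^{\sqrt{-1}\theta}(\alpha-\sqrt{-1}\omega)^p\big)
=\sin\theta\operatorname{Re}(\alpha+\sqrt{-1}\omega)^p-\cos\theta\operatorname{Im}(\alpha+\sqrt{-1}\omega)^p .
\]
Under \eqref{GL}, a solution can exist only if $\int_XG_n(\chi_0)=0$. A \emph{subvariety} will mean an irreducible closed analytic subset of positive dimension, possibly $X$ itself.

\begin{theorem}[Nakai--Moishezon criterion]\label{main}
Assume that $\omega$ satisfies \eqref{GL}, that $\hat\theta$ is supercritical, and that $\int_XG_n(\chi_0)=0$. The following are equivalent.
\begin{enumerate}
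\item Equation \eqref{dhym} has a smooth solution in $[\chi_0]$.
\item The class $[\chi_0]$ contains a $C$-subsolution.
\item For every subvariety $V$ of dimension $p$ and every $1\le k\le\min\{p,n-1\}$,
\[
\int_VG_k(\chi_0)\wedge\omega^{p-k}>0 .
\]
\item For every subvariety $V$ of dimension $p$ and every $t\geq0$,
\[
\int_VG_p(\chi_0+t\omega)\geq0,\qquad\text{with strict inequality if }V\neq X .
\]
\end{enumerate}
\end{theorem}

For K\"ahler $\omega$, the criterion is due to Chen \cite{Chen} in a uniform version, and to Chu--Lee--Takahashi \cite{CLT}, who built on Song \cite{Song}, without uniformity. See Ballal \cite{Bal} for the projective case, and Fu--Li--Zhang--Zhang \cite{FLZZ} for Hessian type equations and the critical phase on K\"ahler manifolds. Examples of Zhang \cite{Zha} show that $t=0$ alone is not enough in (4). For non-K\"ahler metrics, criteria of this type were known for the Monge--Amp\`ere equation, by Buchdahl \cite{Buc} on surfaces and by Chiose \cite{Chi1} and Dang \cite{Dan} under \eqref{GL}. When $n=2$, \eqref{dhym} is a Monge--Amp\`ere equation, so the new cases of Theorem \ref{main} are those with $n\geq3$ and $d\omega\ne0$.

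Condition \eqref{GL} is the natural limit for such a statement. By a theorem of Chiose \cite{Chi2}, it holds exactly when $\int_X(\chi+\sqrt{-1}\omega)^n$ depends only on the Bott--Chern class of $\chi$, for all closed $\chi$. Such metrics exist on every compact complex surface, on the product of a surface with a K\"ahler manifold, and on the blow-ups of these along submanifolds. Two immediate consequences of the theorem are as follows.

\begin{cor}
Under the assumptions of Theorem \ref{main}, the solvability of \eqref{dhym} does not change when $\omega$ is replaced by a Hermitian metric $\omega+dd^c\varphi$. If $X$ has no proper subvariety, then \eqref{dhym} is solvable if and only if the polynomial $\int_XG_n(\chi_0+t\omega)$ is nonnegative for $t\geq0$.
\end{cor}

We turn to the flow. On K\"ahler manifolds, convergence was known for hypercritical initial data under further hypotheses \cite{JY,CJY}, and for initial data close to a solution \cite{HJ}. The next theorem has no restriction on the metric, the phase or the initial potential. To our knowledge it is new also in the K\"ahler case.

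\begin{theorem}[Convergence through singularities]\label{conv}
Let $\omega$ be any Hermitian metric and $\hat\theta$ any phase. For every $u_0\in C^0(X)$, the flow \eqref{flow} has a unique continuous viscosity solution $u$ on $X\times[0,\infty)$. It agrees with the smooth flow for as long as the latter exists.

Suppose that $\chi=\chi_0+dd^cu_*$ is a smooth solution of \eqref{dhym}. Then there is $C=C(X,\omega,\chi)$ such that $u$ is smooth for $t\geq C(1+\osc_X(u_0-u_*))$, and $u-u_*$ converges to a constant in $C^\infty(X)$ at an exponential rate.
\end{theorem}

The two theorems together give the analogue of the Thomas--Yau prediction.

\begin{cor}
Under the assumptions of Theorem \ref{main}, the numerical conditions \textup{(3)} and \textup{(4)} hold if and only if the flow \eqref{flow} becomes smooth and converges in $C^\infty(X)$ for one, and then for every, initial potential.
\end{cor}

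The smooth flow exists for all time when the initial data are hypercritical, by Takahashi \cite{Tak}. Chan--Jacob \cite{CJ} found finite time singularities on the blow-up of $\mathbb P^n$. They also showed that, for $n\geq3$, supercritical data with Calabi symmetry have none. In general, however, no lower bound on the phase short of the hypercritical one prevents singularities. Weak solutions are therefore needed in Theorem \ref{conv}.

\begin{theorem}[Finite time singularities]\label{sing}
Let $n\geq2$, $0<\hat\theta<(n-1)\frac\pi2$ and $\epsilon>0$. There exist a product $X$ of $n$ elliptic curves with a flat K\"ahler metric $\omega$, a solution $\chi_0$ of \eqref{dhym} in an integral class, and $u_0\in C^\infty(X)$ with
\[
|\Theta_\omega(\chi_0+dd^cu_0)-\hat\theta|<\epsilon,
\]
such that $\sup_X|dd^cu|_\omega$ tends to infinity in finite time along the smooth flow \eqref{flow}.
\end{theorem}

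Section 2 contains the linear algebra. In Section 3 we introduce an auxiliary equation, solve it on every compact Hermitian manifold, and use it to produce singular strict subsolutions. Section 4 smooths these by induction on subvarieties and proves Theorem \ref{main}. Section 5 proves Theorems \ref{conv} and \ref{sing}, and does not depend on Sections 2--4.

\medskip
\emph{Note on the methods.} The induction follows Demailly--P\u aun \cite{DP}. The smoothing adapts the arguments of B\l ocki--Ko\l odziej \cite{BK} and Chen \cite{Chen}. The combination of Lamari's duality \cite{Lam} with a nonlinear equation and the Cauchy--Schwarz inequality comes from Chiose \cite{Chi1} and Popovici \cite{Pop}. On K\"ahler manifolds, a twisted dHYM equation is combined with the Cauchy--Schwarz inequality in \cite{FYZZ}. Duality with a convex constraint on the absolutely continuous part of a current appears in \cite{FLZZ}, where it is traced to Tosatti, together with a bound for the distance to the boundary of the constraint. The new ingredient in Theorem \ref{main} is the auxiliary equation \eqref{aux}, which replaces both the twisted dHYM equation and mass concentration. Theorem \ref{conv} rests on Wang's parabolic version \cite{Wan} of Savin's small perturbation theorem \cite{Sav}, and on a truncation that reduces large initial data to small data.

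\section{Preliminaries}

\subsection{Numerical Invariants and \texorpdfstring{$C$}{C}-Subsolutions}

\begin{lemma}\label{stokes}
Assume \eqref{GL}. Let each of the $(1,1)$-forms $\alpha_1,\dots,\alpha_p$ be the sum of a closed form and a constant multiple of $\omega$. Then $dd^c(\alpha_1\wedge\dots\wedge\alpha_p)=0$. The integral of this product over a $p$-dimensional subvariety does not change when $dd^cu$ is added to one of the factors.
\end{lemma}

\begin{proof}
Condition \eqref{GL} gives $\pa\omega\wedge\bar\pa\omega=0$, hence $dd^c(\omega^k)=0$ for all $k$. The first assertion follows by expanding the product. The second follows from the first and Stokes' theorem.
\end{proof}

If $\alpha$ has eigenvalues $\lambda_i$ relative to $\omega$, we call $a_i=\arccot\lambda_i\in(0,\pi)$ its \emph{angles} and write $Q(\alpha)=\sum_ia_i$. Equation \eqref{dhym} reads $Q(\chi)=\theta$. On a $p$-dimensional complex subspace of a tangent space, with $\lambda_i$ and $a_i$ those of the restriction of $\alpha$, we have
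\begin{equation}\label{Gk}
G_k(\alpha)\wedge\omega^{p-k}=\binom pk^{-1}\sum_{|I|=k}\sin\Big(\theta-\sum_{i\in I}a_i\Big)\prod_{i\in I}\sqrt{1+\lambda_i^2}\ \omega^p .
\end{equation}
A form in $[\chi_0]$ is a $C$-subsolution exactly when, at each point, any $n-1$ of its angles have sum less than $\theta$; see \cite{CJY} or \cite[Lemma 2.4]{Lin}. The interlacing of eigenvalues gives the following.

\begin{lemma}\label{restrict}
If any $n-1$ angles of $\alpha$ have sum less than $\theta$, then the restriction of $\alpha$ to a proper complex subspace satisfies $Q<\theta$.
\end{lemma}

We will use Lin's existence theorem in this form.

\begin{theorem}[{\cite[Theorem 1.2]{Lin}}]\label{lin}
Under the assumptions of Theorem \ref{main}, suppose that $[\chi_0]$ contains a $C$-subsolution $\underline\chi$ with $Q(\underline\chi)<\pi$. Then \eqref{dhym} has a unique smooth solution in $[\chi_0]$.
\end{theorem}

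In \cite{Lin} the phase is defined as an argument of $\int_X(\omega+\sqrt{-1}\underline\chi)^n$. The integrand has argument $\Theta_\omega(\underline\chi)$, which lies in the interval $((n-2)\frac\pi2,n\frac\pi2)$ of length $\pi$. So the integral also has an argument in this interval, and $\int_XG_n(\chi_0)=0$ says that this argument is $\hat\theta$.

\subsection{A Convex Set and Its Defining Function}\label{secD}

Fix a dimension $m\geq1$ and a number $\theta'\in[\theta,\pi)$, with $\theta'=\theta$ if $m=1$. Let $\mathcal I$ consist of $\{1,\dots,m\}$ and, if $m\geq2$, of its subsets with $m-1$ elements. Put $\theta_I=\theta'$ for the full set and $\theta_I=\theta$ for the others. For $\lambda\in\R^m$ put $Q_I=\sum_{i\in I}a_i$, and define
\[
D=\{\lambda\in\R^m: Q_I<\theta_I\text{ for all }I\in\mathcal I\},\qquad K=1+|\cot\theta'|,\qquad b_i=\lambda_i+K .
\]
On $D$ we have $b_i>1$, and $b_i$ is comparable to $\sqrt{1+\lambda_i^2}$. Define on $D$
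\[
\sigma=\Big(1+\sum_{I\in\mathcal I}\frac1{\sigma_I}\Big)^{-1},\qquad \sigma_I=\cot Q_I-\cot\theta_I .
\]

\begin{lemma}\label{sigma}
The set $D$ is convex. The function $\sigma\colon D\to(0,1)$ is smooth, symmetric and concave, and it tends to $0$ at $\pa D$. There are $c,C>0$, depending only on $m,\theta,\theta'$, such that for $\lambda\in D$ with largest entry $\lambda_1$:
\begin{itemize}
\item[(a)] $\lambda-c\,\sigma\cdot(1,\dots,1)\in\overline D$;
\item[(b)] $\sin(\theta-Q)\prod_i\sqrt{1+\lambda_i^2}+\sin(\theta'-\theta)\le C\sigma\prod_ib_i$;
\item[(c)] $0<b_1^2\,\pa_1\sigma\le Cb_k^2\,\pa_k\sigma$ and $b_k^2\,\pa_k\sigma\le C$ for all $k$, and $\sum_k\pa_k\sigma\geq c(1-\sigma)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The concavity of $\cot Q_I$ is known \cite{Chen,FYZ}, and we recall a short proof. On $\{x+y>0\}$, the function
\[
\cot(\arccot x+\arccot y)=\frac{xy-1}{x+y}=\frac{x+y}4-\frac{(x-y)^2+4}{4(x+y)}
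\]
is concave, and increasing in each variable. For $j\notin I$ we have $\{Q_{I\cup\{j\}}<\pi\}=\{Q_I<\pi,\ \cot Q_I+\lambda_j>0\}$. By induction on $|I|$, the set $\{Q_I<\pi\}$ is convex and $\cot Q_I$ is concave on it. Hence $D$ is convex. Since $(1+\sum s_I^{-1})^{-1}$ is concave and increasing in the positive variables $s_I$, the function $\sigma$ is concave.

Let $\tau=\min_I(\theta_I-Q_I)$. As $\sigma_I\geq\theta_I-Q_I$, we have $\sigma\geq c\tau$. If $\tau\le\theta/2$, then $Q_I\in[\theta/2,\theta']$ for the minimizing $I$, so $\sigma\le\sigma_I\le C\tau$. Otherwise $\sigma<1<2\tau/\theta$. Thus $\sigma$ is comparable to $\tau$. Part (a) follows because $\arccot$ is $1$-Lipschitz.

For (b), let $R=\prod_i\sqrt{1+\lambda_i^2}$ and $d=\min\{\theta'-\theta,a_1\}$. Then $\tau=\theta-Q+d$, so
\[
R\sin(\theta-Q)=R\sin(\tau-d)\le R\tau-R\sin d .
\]
Since $R\geq1$ and $R\sin a_1\geq1$, we have $R\sin d\geq\sin(\theta'-\theta)$. This proves (b).

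For (c), differentiation gives
\[
\pa_k\sigma=\frac1{1+\lambda_k^2}\sum_{I\ni k}c_I,\qquad
c_I=\frac{\sigma^2}{\sigma_I^2\sin^2Q_I}=\frac{\sigma^2\sin^2\theta_I}{\sin^2(\theta_I-Q_I)} .
\]
So $c_I$ is comparable to $\tau^2/(\theta_I-Q_I)^2\le1$, which gives $b_k^2\pa_k\sigma\le C$. For $k\ne1$, let $I_k$ be the set omitting $k$. The sums for $\pa_1\sigma$ and $\pa_k\sigma$ have the same terms, except that the first contains $c_{I_k}$ and the second contains $c_{I_1}$. As $Q_{I_k}\le Q_{I_1}$, we have $c_{I_k}\le Cc_{I_1}$, which gives the first inequality. Finally, $\sum_{k\in I}\sin^2a_k\geq m^{-1}\sin^2Q_I$ and $\sum_I\sigma/\sigma_I=1-\sigma$. Hence
\[
\sum_k\pa_k\sigma\geq\frac1m\sum_I\frac{\sigma^2}{\sigma_I^2}\geq\frac{(1-\sigma)^2}{m(m+1)} .\qedhere
\]
\end{proof}

For a Hermitian form $\omega$ in dimension $m$, let $\D(\omega)$ be the set of real $(1,1)$-forms $B$ such that the eigenvalues of $B-K\omega$ lie in $D$. The eigenvalues of $B$ are then the $b_i$, and we write $\sigma(B)$ for $\sigma(\lambda)$. The set $\D(\omega)$ and its closure $\Db(\omega)$ are convex, consist of positive forms, and are stable under adding nonnegative forms. Adding a positive form to an element of $\Db(\omega)$ gives an element of $\D(\omega)$. The shift by $K\omega$ makes these sets monotone in $\omega$.

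\begin{lemma}\label{metric}
\textup{(a)} If $\omega\le\omega'$, then $\D(\omega')\subset\D(\omega)$.

\textup{(b)} For each $\delta>0$ there is $\varepsilon=\varepsilon(\delta,m,\theta,\theta')\in(0,1]$ such that $0<\omega\le\tw$ and $B\in\Db(\omega)$ imply $B+\delta\tw\in\D(\omega+\varepsilon\tw)$.
\end{lemma}

\begin{proof}
Let $\kappa_i=1/b_i$ be the eigenvalues of $\omega$ relative to $B$. Then $a_i=a(\kappa_i)$, where $a(\kappa)=\arccot(\kappa^{-1}-K)$. With $a(0)=0$, this function is continuous and strictly increasing on $[0,\infty)$. This proves (a).

The set of $\kappa\in[0,\infty)^m$ with $\sum_{i\in I}a(\kappa_i)\le\theta_I$ for all $I\in\mathcal I$ is compact. Replacing every $\kappa_i$ by $\kappa_i/(1+\delta\kappa_i)$ makes all these inequalities strict. By compactness they are still strict for the numbers $\kappa_i/(1+\delta\kappa_i)+\varepsilon/\delta$, if $\varepsilon$ is small. On any nonzero vector,
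\[
\frac{\omega+\varepsilon\tw}{B+\delta\tw}\le\frac{\omega}{B+\delta\omega}+\frac\varepsilon\delta .
\]
By the min-max principle, those numbers bound from above the ordered eigenvalues of $\omega+\varepsilon\tw$ relative to $B+\delta\tw$. This proves (b).
\end{proof}

\begin{defi}
For a $(1,1)$-current $T$, not necessarily closed, we write $T\in\Db(\omega)$ if $T$ is positive and its absolutely continuous part $T_{ac}$ lies in $\Db(\omega)$ almost everywhere.
\end{defi}

In a coordinate chart, $\rho_r$ denotes a standard mollifier supported in the ball of radius $r$.

\begin{lemma}\label{moll}
\textup{(a)} Given $\delta>0$ and a compact subset of a chart, there is $r_0>0$ such that $T*\rho_r+\delta\omega\in\Db(\omega)$ on that subset, for all $r<r_0$ and all currents $T\in\Db(\omega)$.

\textup{(b)} A weak limit of a sequence of currents in $\Db(\omega)$ lies in $\Db(\omega)$.
\end{lemma}

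\begin{proof}
Take $\varepsilon$ from Lemma \ref{metric}(b) for $\delta/2$. If $r$ is small, then for every $x$ in the compact set the constant form $\omega_0=\sqrt{1+\varepsilon}\,\omega(x)$ satisfies $\omega\le\omega_0\le(1+\varepsilon)\omega$ on the ball of radius $r$ about $x$. By Lemma \ref{metric}, $T_{ac}+\frac\delta2\omega_0\in\D(\omega_0)$ almost everywhere on this ball. The set $\Db(\omega_0)$ is closed and convex, and the singular part of $T$ is positive. Therefore
\[
T*\rho_r(x)+\tfrac\delta2\omega_0\in\Db(\omega_0)\subset\Db(\omega(x)),
\]
which proves (a). The conclusion of (a) passes to weak limits, and $T*\rho_r\to T_{ac}$ almost everywhere. Letting $r\to0$ and then $\delta\to0$ proves (b).
\end{proof}

\section{A Priori Estimate and Singular Subsolutions}

In this section $(Y,\omega)$ is a compact connected Hermitian manifold of dimension $m$, and we keep the notation of Section \ref{secD}.

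\subsection{A Priori Estimate for an Auxiliary Equation}

We multiply the Monge--Amp\`ere operator by the defining function $\sigma$. This factor keeps the solution inside $\D(\omega)$. It also makes the trace of the linearized operator large wherever an eigenvalue is large. The resulting second order estimate is linear in the gradient, so no blow-up argument is needed.

\begin{prop}\label{solve}
Let $\gamma\in\D(\omega)$ be a smooth form, $g\in C^\infty(Y)$ and $\varepsilon>0$. There is $u\in C^\infty(Y)$ such that $B=\gamma+dd^cu\in\D(\omega)$ and
\begin{equation}\label{aux}
\sigma(B)\,B^m=e^{\varepsilon u+g}\,\omega^m .
\end{equation}
\end{prop}

\begin{proof}
Write \eqref{aux} as $F(B)=\varepsilon u+g$, where $F(B)=f(b)=\log\sigma+\sum_i\log b_i$. By Lemma \ref{sigma}, $F$ is concave and $f_k=\pa f/\pa b_k>0$. We use the continuity method with $(1-t)F(\gamma)+tg$ in place of $g$. At $t=0$ the solution is $u=0$. The linearization is invertible because $\varepsilon>0$. It remains to prove a priori estimates, whose constants may depend on all the data, including $\varepsilon$.

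\emph{Step 1: the $C^0$ estimate and the coefficients.} We have $F(B)\le F(\gamma)$ at a maximum of $u$, and $F(B)\geq F(\gamma)$ at a minimum. Hence
\begin{equation}\label{c0}
|u|\le C,\qquad C^{-1}\le\sigma\prod_ib_i\le C .
\end{equation}
Order the eigenvalues as $b_1\geq\dots\geq b_m>1$, put $\F=\sum_kf_k$, and consider a point where $b_1$ is large. There $\sigma\le C/b_1\le\frac12$, so Lemma \ref{sigma}(c) gives
\begin{equation}\label{trace}
\F\geq c/\sigma\geq c'b_1 .
\end{equation}
Let $J=\{k:b_k\le\varrho b_1\}$, where $\varrho\in(0,1)$ is a small constant. For $k\in J$, Lemma \ref{sigma}(c) gives $b_1\pa_1\sigma\le b_k\pa_k\sigma$, that is, $f_1b_1\le f_kb_k$. For $k\notin J$ it gives $f_k\le C/(\sigma b_1^2)+C/b_1$. Using \eqref{trace}, we obtain
\begin{equation}\label{struct}
\frac{f_k-f_1}{b_1-b_k}\geq\frac{f_k}{b_1}\quad(k\in J),\qquad\qquad f_k\le\frac{C\F}{b_1^2}\quad(k\notin J).
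\end{equation}
Fix $\kappa>0$ with $\gamma-\kappa\omega\in\D(\omega)$. In a unitary frame diagonalizing $B$, concavity and \eqref{trace} give, for $b_1$ large,
\begin{equation}\label{sub}
-\sum_kf_ku_{k\bar k}\geq\kappa\F+F(\gamma-\kappa\omega)-F(B)\geq\frac\kappa2\F .
\end{equation}

\emph{Step 2: the second order estimate.} Put $N=1+\sup_Y|\nabla u|$. Let $x_0$ be a maximum point of $\log b_1-Au$, where $A\geq1$ will be chosen, and suppose that $b_1(x_0)$ is large enough for Step 1. Take holomorphic coordinates centered at $x_0$ in which $\omega_{k\bar j}(x_0)=\delta_{kj}$ and $B_{k\bar j}(x_0)=b_k\delta_{kj}$. After replacing $z_j$ by
\[
z_j+\tfrac12\pa_1\omega_{1\bar j}(x_0)z_1^2+\sum_{k\neq1}\pa_1\omega_{k\bar j}(x_0)z_1z_k ,
\]
we also have $\pa_1\omega_{k\bar j}(x_0)=0$ for all $j,k$. The derivatives of the data in these coordinates are bounded independently of $x_0$. At $x_0$, the Hermitian matrix $H=\omega^{-1/2}B\omega^{-1/2}$ satisfies
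\[
\pa_1H=\pa_1B,\qquad \pa_1\pa_{\bar1}H=\pa_1\pa_{\bar1}B+O(b_1).
\]
The formula for the second derivatives of a function of the eigenvalues reads
\[
\pa_1\pa_{\bar1}F=\sum_kf_k\,\pa_1\pa_{\bar1}H_{k\bar k}+\sum_{k,l}f_{kl}\,\pa_1H_{k\bar k}\overline{\pa_1H_{l\bar l}}+\sum_{k\neq l}\frac{f_k-f_l}{b_k-b_l}|\pa_1H_{k\bar l}|^2,
\]
with the usual limit when $b_k=b_l$. By concavity and symmetry, the second sum and every term of the third are nonpositive. The left side equals $\varepsilon u_{1\bar1}+g_{1\bar1}\geq-C$. Since $B=\gamma+dd^cu$,
\[
\pa_1\pa_{\bar1}B_{k\bar k}=\pa_k\pa_{\bar k}B_{1\bar1}+O(1),\qquad\pa_1B_{k\bar1}=\pa_kB_{1\bar1}+O(1).
\]
Put $X_k=\pa_kB_{1\bar1}/b_1$. Keeping only the terms with $l=1$ and $k\in J$ in the third sum, and using \eqref{struct}, we get
\begin{equation}\label{fourth}
\frac1{b_1}\sum_kf_k\,\pa_k\pa_{\bar k}B_{1\bar1}\geq\sum_{k\in J}f_k\Big(|X_k|^2-\frac{C|X_k|}{b_1}\Big)-C\F .
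\end{equation}

The smooth function $\log B_{1\bar1}-\log\omega_{1\bar1}-Au$ also has a local maximum at $x_0$. Its first derivatives vanish there, so $|X_k|\le CAN$. Applying $\sum_kf_k\pa_k\pa_{\bar k}$ to it, and using \eqref{struct}, \eqref{sub} and \eqref{fourth}, gives
\begin{align*}
0&\geq\frac1{b_1}\sum_kf_k\,\pa_k\pa_{\bar k}B_{1\bar1}-\sum_kf_k|X_k|^2-C\F-A\sum_kf_ku_{k\bar k}\\
&\geq\F\Big(\frac{A\kappa}2-C_0\Big(1+\frac{AN}{b_1}+\frac{A^2N^2}{b_1^2}\Big)\Big),
\end{align*}
with $C_0$ independent of $A$. For $A>6C_0/\kappa$ this forces $b_1(x_0)\le AN$. As $u$ is bounded, we conclude in all cases that $\sup_Yb_1\le CN$.

\emph{Step 3: higher estimates.} The $W^{2,q}$ estimate for $\Delta_\omega$, with $q>2m$, and interpolation give $N\le\eta\sup_Yb_1+C_\eta$ for every $\eta>0$. Hence $b_1$ and $N$ are bounded. By \eqref{c0}, $\sigma$ is bounded below, so $B$ stays in a compact subset of $\D(\omega)$. The equation is now concave and uniformly elliptic. The complex Evans--Krylov estimate \cite{TWWY} and the Schauder estimates bound all derivatives of $u$.
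\end{proof}

\subsection{Singular Strict Subsolutions}

\begin{prop}\label{big}
Assume that $(Y,\omega)$ satisfies \eqref{GL}. Let $\gamma\in\D(\omega)$ be the sum of a smooth closed form and a constant multiple of $\omega$, and suppose that
\[
\mathcal V\coloneqq\int_YG_m(\gamma-K\omega)+\sin(\theta'-\theta)\int_Y\omega^m>0 .
\]
Then there is a quasi-plurisubharmonic function $v$ with
\[
\gamma-\delta\omega+dd^cv\in\Db(\omega),\qquad \delta=\frac{c_0\mathcal V}{\int_Y\gamma^m},
\]
where $c_0>0$ depends only on $m,\theta,\theta'$.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $\mu$ be a smooth positive volume form of mass one. For $\varepsilon>0$, solve $\sigma(B)B^m=e^{\varepsilon u}\mu$ by Proposition \ref{solve}, and put $M=\sup_Yu$. Lemma \ref{sigma}(b), formula \eqref{Gk} and Lemma \ref{stokes} give
\[
e^{\varepsilon M}\geq\int_Y\sigma(B)B^m\geq\frac{\mathcal V}C,\qquad\qquad\int_YB^m=\int_Y\gamma^m .
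\]
By the Cauchy--Schwarz and Jensen inequalities,
\[
\int_Y\sigma(B)\,\mu\cdot\int_Y\gamma^m\geq\Big(\int_Ye^{\varepsilon u/2}\mu\Big)^2\geq\frac{\mathcal V}C\exp\Big(\varepsilon\int_Y(u-M)\,\mu\Big).
\]
Since $dd^cu\geq-\gamma$, the integral $\int_Y(u-M)\mu$ is bounded independently of $\varepsilon$. So for small $\varepsilon$ the exponential is at least $\frac12$.

Now let $\mu$ be any absolutely continuous probability measure. We approximate its density in $L^1$ by smooth positive densities and use $0<\sigma<1$. This gives a smooth form $B=\gamma+dd^cu\in\D(\omega)$ with
\begin{equation}\label{depth}
c\int_Y\sigma(B)\,\mu\geq\frac{c\,\mathcal V}{4C\int_Y\gamma^m}\eqqcolon\delta,
\end{equation}
where $c,C$ are the constants of Lemma \ref{sigma}.

\emph{Step 2.} Let $\mathcal E$ be the convex set of real $(1,1)$-forms $\alpha$ with $L^2$ coefficients such that $\alpha+dd^cv\in\Db(\omega)$ for some real distribution $v$. We claim that $\mathcal E$ is closed in $L^2$. Let $\alpha_j\to\alpha$, with $T_j=\alpha_j+dd^cv_j\in\Db(\omega)$. The masses $\int_YT_j\wedge\omega^{m-1}=\int_Y\alpha_j\wedge\omega^{m-1}$ are bounded, so a subsequence of $T_j$ converges weakly. Then $\Delta_\omega v_j$ converges. By the Green operator of $\Delta_\omega$, so does $v_j$ after adding constants. Lemma \ref{moll}(b) now shows that $\alpha\in\mathcal E$.

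Suppose that $\gamma-\delta\omega\notin\mathcal E$. The Hahn--Banach theorem gives a nonzero real $(m-1,m-1)$-form $\Gamma$ with $L^2$ coefficients such that
\begin{equation}\label{sep}
\int_Y(\gamma-\delta\omega)\wedge\Gamma<\inf_{\alpha\in\mathcal E}\int_Y\alpha\wedge\Gamma .
\end{equation}
The set $\mathcal E$ is stable under adding smooth nonnegative forms and smooth $dd^c$-exact forms. Hence $\Gamma\geq0$ and $dd^c\Gamma=0$ weakly. Normalize $\Gamma$ so that $\mu=\omega\wedge\Gamma$ has mass one, and take $B$ as in \eqref{depth}. By Lemma \ref{sigma}(a), $B-c\,\sigma(B)\omega\in\mathcal E$. However,
\[
\int_Y\big(B-c\,\sigma(B)\omega\big)\wedge\Gamma=\int_Y\gamma\wedge\Gamma-c\int_Y\sigma(B)\,\mu\le\int_Y(\gamma-\delta\omega)\wedge\Gamma ,
\]
contrary to \eqref{sep}. Thus $\gamma-\delta\omega\in\mathcal E$. The corresponding distribution $v$ satisfies $dd^cv\geq-\gamma$, so it is given by a quasi-plurisubharmonic function.
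\end{proof}

\section{Existence Theorem for the dHYM Equation}

\subsection{Smoothing}

For a quasi-plurisubharmonic function $v$, let $E_c(v)$ be the set where its Lelong number is at least $c>0$. By Siu's theorem \cite{Siu}, this is a proper analytic subset.

\begin{lemma}\label{glue}
Let $(Y,\omega)$ be a compact connected Hermitian manifold and $\gamma$ a smooth real $(1,1)$-form. Let $v$ be quasi-plurisubharmonic, with $\gamma-\delta\omega+dd^cv\in\Db(\omega)$ for some $\delta>0$. Then every sufficiently small $c>0$ has the following property. For any open set $U\supset E_c(v)$ and any $\varphi\in C^\infty(U)$, there is $w\in C^\infty(Y)$ such that:
\begin{itemize}
\item[(i)] $w=\varphi$ near $E_{3c}(v)$;
\item[(ii)] at each point, $\gamma+dd^cw$ dominates a convex combination of elements of $\D(\omega)$ and, if the point lies in $U$, of $\gamma+dd^c\varphi$.
\end{itemize}
\end{lemma}

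\begin{proof}
Assume $v\le0$. Choose finitely many charts $z^j$, $j\ge1$, defined near $\{|z^j|\le4\}$, such that the sets $\{|z^j|<1\}$ cover $Y$. Put $\Omega_j=\{|z^j|\le2\}$. Let $r$ be small and $L=|\log r|$. For $x\in\Omega_j$, define in the $j$-th chart
\[
v_j(x)=v*\rho_r(x),\qquad M_j(x,r)=\sup_{|z^j-z^j(x)|\le r}v,\qquad w_j=v_j-\eta|z^j|^2 .
\]
Here $\eta>0$ is fixed so that $\eta\,dd^c|z^j|^2\le\frac\delta3\omega$ on each $\Omega_j$. By Lemma \ref{moll}(a), $\gamma+dd^cw_j\in\D(\omega)$ on $\Omega_j$ for all small $r$.

\emph{Step 1: comparison of the charts.} The function $v+C|z^j-z^j(x)|^2$ is plurisubharmonic. Its supremum over the ball of radius $r$ about $x$ is therefore convex in $\log r$. Comparing with the radius $1$, we get for each fixed $\Lambda\geq1$
\[
0\le M_j(x,\Lambda r)-M_j(x,r)\le C_\Lambda\frac{1+|M_j(x,r)|}L .
\]
Next apply the mean value inequality on the ball of radius $2r$ about a point where $M_j(x,r)$ is attained. This ball lies between the balls of radii $r$ and $3r$ about $x$, so
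\[
0\le M_j(x,3r)-v_j(x)\le C\big(M_j(x,3r)-M_j(x,r)\big)+Cr^2 .
\]
Finally, a ball of radius $r$ in one chart lies in the concentric ball of radius $\Lambda r$ in any other, for a fixed $\Lambda$. These three facts give, for small $r$,
\begin{equation}\label{compare}
|v_j-M_j(\cdot,r)|+|v_j-v_k|\le C_1\frac{1+|v_j|}L\qquad\text{on }\Omega_j\cap\Omega_k,
\end{equation}
with $C_1$ independent of $r$. We prove the lemma for every $c\le\eta/(8C_1)$.

\emph{Step 2: the Lelong numbers.} Choose an open set $U'$ with $E_c(v)\subset U'\Subset U$, and put $w_0=\varphi-2cL$ on $\overline{U'}$. Let $\tilde M_j(x,r)$ be defined like $M_j(x,r)$, but for the plurisubharmonic function $v+C|z^j|^2$. The continuous functions $(\tilde M_j(\cdot,1)-\tilde M_j(\cdot,r))/L$ decrease to the Lelong number of $v$ as $r\to0$. By compactness, they are less than $c$ on $\Omega_j\setminus U'$ for small $r$. They are at least $3c$ on $\Omega_j\cap E_{3c}(v)$. With \eqref{compare}, this gives
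\begin{equation}\label{lelong}
v_j\geq-cL-C\ \text{ on }\Omega_j\setminus U',\qquad\qquad v_j\le-3cL+C\ \text{ on }\Omega_j\cap E_{3c}(v).
\end{equation}

\emph{Step 3: gluing.} We claim that for small $r$, at any boundary point $x$ of its domain, each of the functions $w_0,w_1,\dots$ is exceeded by at least $2\eta$ by another one that is defined near $x$. Choose $k\geq1$ with $|z^k(x)|<1$.
\begin{itemize}
\item If $x\in\pa U'$, then $w_k-w_0\geq cL-C$ at $x$ by \eqref{lelong}.
\item If $x\in\pa\Omega_j$ and $v_j(x)\geq-4cL$, then $|v_j-v_k|\le\eta$ at $x$ by \eqref{compare}. So $w_k-w_j\geq2\eta$ at $x$.
\item If $x\in\pa\Omega_j$ and $v_j(x)<-4cL$, then $x\in U'$ by \eqref{lelong}, and $w_0-w_j\geq2cL-C$ at $x$.
\end{itemize}
This proves the claim. Therefore the regularized maximum $w$ of these functions, with parameter $\eta/2$, is smooth on $Y$; see \cite[Chapter I, \S5.E]{Dem}. The regularized maximum is convex and nondecreasing, and it commutes with adding constants. Hence $dd^cw$ dominates a convex combination of the $dd^cw_j$, which is (ii). By the second inequality in \eqref{lelong}, $w=w_0$ near $E_{3c}(v)$ for small $r$. Adding $2cL$ to $w$ gives (i).
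\end{proof}

\subsection{Proof of the Criterion}

Fix $\theta_1\in(\theta,\pi)$. Call a smooth real $(1,1)$-form on $X$ \emph{admissible} if, at each point, any $n-1$ of its angles have sum less than $\theta$, and all $n$ have sum less than $\theta_1$.

\begin{theorem}\label{closed}
Assume \eqref{GL}, and let $\beta$ be the sum of a smooth closed real $(1,1)$-form and a real multiple of $\omega$. Suppose that:
\begin{itemize}
\item[(a)] for each $t>0$ there is $u_t\in C^\infty(X)$ such that $\beta+t\omega+dd^cu_t$ is admissible;
\item[(b)] $\int_XG_n(\beta)\geq0$, and $\int_VG_p(\beta)>0$ for every subvariety $V$ of dimension $p<n$.
\end{itemize}
Then $\beta+dd^cu$ is admissible for some $u\in C^\infty(X)$.
\end{theorem}

\begin{proof}
We first prove the following statement by induction on $p=\dim Z$.
\begin{itemize}
\item[$(*)$] For every closed analytic subset $Z\subsetneq X$, there is a smooth function $\varphi$ on a neighborhood of $Z$ in $X$ with $Q(\beta+dd^c\varphi)<\theta$.
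\end{itemize}
If $Z$ is finite, take a large multiple of $|z|^2$ near each point. Now let $p\geq1$. Let $Z'$ be the union of the singular set of $Z$ and its components of dimension less than $p$. In Steps 1--3 we use Section \ref{secD} with $m=p$ and $\theta'=\theta$, so that $D=\{Q<\theta\}$.

\emph{Step 1: a current on a resolution.} Let $V$ be a $p$-dimensional component of $Z$. By Hironaka's theorem, blow-ups with smooth centers give a resolution $\pi\colon Y\to V$ that is an isomorphism over $V\setminus Z'$, and for which $S=\pi^{-1}(Z')$ is a divisor, possibly empty. The usual construction of metrics on blow-ups gives a smooth closed form $\xi$ and a quasi-plurisubharmonic function $\psi$ on $Y$ with
\[
\pi^*\omega+\xi>0,\qquad dd^c\psi=\xi+[S'],
\]
where $S'$ is an effective $\R$-divisor supported in $S$. After adding a small multiple of $S$, we may assume that its support is all of $S$. Put
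\[
\tw=2\pi^*\omega+\xi\geq\pi^*\omega,\qquad\gamma=\pi^*(\beta+K\omega).
\]

By (a) and Lemma \ref{restrict}, $\gamma+t\tw+dd^c\pi^*u_t\in\D(\pi^*\omega)$ on $Y\setminus S$. By Lemma \ref{metric}, there is $\varepsilon_t\in(0,t]$ such that
\[
\gamma+2t\tw+dd^c\pi^*u_t\in\Db(\omega_t),\qquad\omega_t=\pi^*\omega+\varepsilon_t\tw .
\]
This holds on $Y\setminus S$, and hence on $Y$ by continuity. So $\gamma_t=\gamma+3t\tw+dd^c\pi^*u_t\in\D(\omega_t)$ on $Y$.

The Hermitian metric $\omega_t$ is a positive multiple of $\pi^*\omega$ plus a closed form. It therefore satisfies \eqref{GL}, and $\gamma_t$ is a multiple of $\omega_t$ plus a closed form. Let $t\to0$. By Lemma \ref{stokes}, $\int_Y\gamma_t^p$ stays bounded, and the number $\mathcal V$ of Proposition \ref{big} for the pair $(\gamma_t,\omega_t)$ tends to $\int_VG_p(\beta)>0$. So there is $\delta>0$, independent of small $t$, and there are functions $v_t$ with
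\[
\sup_Yv_t=0,\qquad\gamma+3t\tw-\delta\omega_t+dd^cv_t\in\Db(\omega_t).
\]
Along a sequence $t\to0$, the $v_t$ converge in $L^1$ to a quasi-plurisubharmonic function $v_0$. The current $T=\gamma-\delta\pi^*\omega+dd^cv_0$ is positive on $Y$. By Lemmas \ref{metric}(a) and \ref{moll}(b), it lies in $\Db(\pi^*\omega)$ on $Y\setminus S$.

Put $v=v_0+\delta\psi$. Its Lelong numbers have a positive lower bound on $S$, and for some $\delta'>0$
\[
\gamma+dd^cv\geq T+\delta(\pi^*\omega+\xi)\geq T+3\delta'\tw .
\]
By Lemma \ref{metric}(b), $T+\delta'\tw\in\Db(\omega')$ for a Hermitian metric $\omega'=\pi^*\omega+\varepsilon\tw\le2\tw$ on $Y$. Hence
\[
\gamma-\delta'\omega'+dd^cv\in\Db(\omega').
\]

\emph{Step 2: a smooth potential on $Z\setminus Z'$.} Choose $c$ as in Lemma \ref{glue} for $(Y,\omega',\gamma,v)$, so small that $S\subset E_{3c}(v)$. Do this for every $p$-dimensional component $V$. Let $W$ be the union of $Z'$ and the sets $\pi(E_c(v))$. It is an analytic set of dimension less than $p$. Let $\varphi$ be given by $(*)$ for $W$.

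On each $Y$, apply Lemma \ref{glue} to $\pi^*\varphi$. Away from $S$ we have $\D(\omega')\subset\D(\pi^*\omega)$, and $\gamma+dd^c\pi^*\varphi\in\D(\pi^*\omega)$ by Lemma \ref{restrict}. By convexity, the resulting function satisfies $\gamma+dd^cw\in\D(\pi^*\omega)$ on $Y\setminus S$. It equals $\pi^*\varphi$ near $S$.

The manifold $Z\setminus Z'$ is the disjoint union of the sets $V\setminus Z'$. We have thus found a smooth function $w$ on $Z\setminus Z'$ that equals $\varphi$ near $Z'$, and for which the $p$ angles of $\beta|_{Z\setminus Z'}+dd^cw$ have sum less than $\theta$.

\emph{Step 3: extension to a neighborhood.} By a partition of unity, extend $w$ to $\tilde w\in C^\infty(X)$ with $\tilde w=\varphi$ near $Z'$. Let $h=\sum_j\zeta_j|f_j|^2$, where $\{\zeta_j\}$ is a partition of unity and each $f_j$ is a tuple of local generators of the ideal of $Z$. At points of $Z$ the form $dd^ch$ is nonnegative, and at $x\in Z\setminus Z'$ its kernel is $T_xZ$.

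At such a point $x$, let $A\to\infty$. Then $n-p$ eigenvalues of $\beta+dd^c(\tilde w+Ah)$ tend to $+\infty$, and the others tend to the eigenvalues of its restriction to $T_xZ$. Hence the relatively open sets
\[
\{x\in Z: Q(\beta+dd^c(\tilde w+Ah))(x)<\theta\},\qquad A\geq0,
\]
which contain $Z'$ and increase with $A$, cover $Z$. By compactness one of them is all of $Z$. The inequality then holds near $Z$, which proves $(*)$.

\emph{Step 4: the whole manifold.} Now use Section \ref{secD} with $m=n$ and $\theta'=\theta_1$. A form $\alpha$ is then admissible exactly when $\alpha+K\omega\in\D(\omega)$. Put $\gamma=\beta+K\omega$, and apply Proposition \ref{big} to $\gamma+t\omega+dd^cu_t$. As $t\to0$, the number $\mathcal V$ tends to
\[
\int_XG_n(\beta)+\sin(\theta_1-\theta)\int_X\omega^n>0 .
\]
Passing to the limit as in Step 1, we get $\delta>0$ and $v$ with $\gamma-\delta\omega+dd^cv\in\Db(\omega)$. Choose $c$ as in Lemma \ref{glue}, and let $\varphi$ be given by $(*)$ for $E_c(v)$. Then $\gamma+dd^c\varphi\in\D(\omega)$ near $E_c(v)$. So Lemma \ref{glue} gives $u\in C^\infty(X)$ with $\gamma+dd^cu\in\D(\omega)$.
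\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A solution is a $C$-subsolution, so (1) implies (2).

Assume (2). By Lemma \ref{stokes}, we may compute the integrals in (3) with the $C$-subsolution. At a regular point of $V$, any $k\le\min\{p,n-1\}$ angles of its restriction to $V$ have sum in $(0,\theta)$. For $V=X$ this is the definition, and for $V\ne X$ it follows from Lemma \ref{restrict}. Now \eqref{Gk} gives (3).

Condition (3) implies (4), because $G_0=\sin\theta>0$, $\int_XG_n(\chi_0)=0$, and
\[
G_p(\chi_0+t\omega)=\sum_{k=0}^p\binom pkt^{p-k}\,G_k(\chi_0)\wedge\omega^{p-k} .
\]

Assume (4). Consider the set of $t\geq0$ such that $\chi_0+t\omega+dd^cu$ is admissible for some $u\in C^\infty(X)$. It is an unbounded interval, relatively open in $[0,\infty)$. By Theorem \ref{closed} it contains its infimum, so it contains $0$. An admissible form in $[\chi_0]$ is a $C$-subsolution with $Q<\pi$, and Theorem \ref{lin} gives (1).
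\end{proof}

\section{The Line Bundle Mean Curvature Flow}

In this section neither \eqref{GL} nor the supercritical condition is assumed.

\subsection{Convergence through Singularities}

Viscosity solutions are understood as in \cite[\S8]{CIL}. We need the following special case of Wang's theorem, which requires no concavity.

\begin{theorem}[{\cite[Theorem 1.1]{Wan}}]\label{wang}
Let $F(M,x)$ be a smooth function of a real symmetric matrix $M$ and of $x\in\overline{B_1}$. Suppose that $F$ is nondecreasing in $M$, is uniformly elliptic for $M$ near $0$, and satisfies $F(0,x)=0$. Fix $\alpha\in(0,1)$. There are $\mu_0,C_0>0$ such that every viscosity solution of $u_t=F(D^2u,x)$ on $B_1\times(-1,0]$ with $|u|\le\mu_0$ has parabolic $C^{2,\alpha}$ norm at most $C_0$ on $B_{1/2}\times(-\frac14,0]$.
\end{theorem}

\begin{lemma}\label{comparison}
Let $u$ be a bounded upper semicontinuous subsolution, and $v$ a bounded lower semicontinuous supersolution, of the equation in \eqref{flow} on $X\times[0,T)$. If $u\le v$ at $t=0$, then $u\le v$ everywhere.
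\end{lemma}

\begin{proof}
Suppose not. For small $\eta>0$, the function $u-v-\eta/(T-t)$ has a positive maximum, at a point $(x_0,t_0)$ with $0<t_0<T$. Take a holomorphic chart centered at $x_0$, and let $\Sigma(x)$ be the real matrix of a smooth unitary frame. The right side of \eqref{flow} has the form $\Phi(x,\Sigma^TD^2u\,\Sigma)$. Here $\Phi$ is bounded, Lipschitz in both variables, and nondecreasing in the second.

Let $(x,y,t)$ be a maximum point of
\[
u(x,t)-v(y,t)-\frac\eta{T-t}-\frac{|x-y|^2}{2\varepsilon}-|x|^4-|t-t_0|^2,
\]
with $x,y$ in a closed coordinate ball. As $\varepsilon\to0$, we have $(x,y,t)\to(0,0,t_0)$ and $|x-y|^2/\varepsilon\to0$. By \cite[Theorem 8.3]{CIL}, there are symmetric matrices $M,N$ with $M(\xi,\xi)-N(\zeta,\zeta)\le3|\xi-\zeta|^2/\varepsilon$ for all $\xi,\zeta$, and
\[
\frac\eta{T^2}+2(t-t_0)\le\Phi\big(x,\Sigma(x)^T(M+D^2|x|^4)\Sigma(x)\big)-\Phi\big(y,\Sigma(y)^TN\Sigma(y)\big).
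\]
The matrix inequality gives $\Sigma(x)^TM\Sigma(x)\le\Sigma(y)^TN\Sigma(y)+C\varepsilon^{-1}|x-y|^2\,\mathrm{Id}$. So the right side is at most $C(|x-y|+|x-y|^2/\varepsilon+|x|^2)$. This tends to $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
The right side of \eqref{flow} is bounded by $n\pi$ in absolute value. So $u_0-n\pi t$ is a subsolution and $u_0+n\pi t$ is a supersolution. Perron's method \cite{CIL} and Lemma \ref{comparison} give a unique continuous solution $u(\cdot,t)=S_tu_0$, which agrees with any smooth solution. The maps $S_t$ form a semigroup, preserve order, and commute with adding constants.

Now suppose that \eqref{dhym} has a smooth solution $\chi$. Replacing $\chi_0$ by $\chi$ and $u$ by $u-u_*$, we may assume that $u_*=0$. Constants are then stationary.

\emph{Step 1: small oscillation.} Apply Theorem \ref{wang} in finitely many charts. We obtain $\delta>0$ with the following property. If $f\in C^0(X)$ and $0\le f\le\delta$, then $w=S_tf$, which stays in $[0,\delta]$, is bounded in $C^{2,\alpha}$ for $t\geq1$, uniformly in $f$. By the Schauder estimates, all its derivatives are uniformly bounded for $t\geq2$. There $w$ solves the linear equation
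\[
\pa_tw=a^{i\bar j}w_{i\bar j},\qquad a^{i\bar j}=\int_0^1\frac{\pa\Theta_\omega}{\pa\chi_{i\bar j}}(\chi+s\,dd^cw)\,ds .
\]
This equation is uniformly parabolic, with uniformly smooth coefficients. The Harnack inequality gives $\osc S_{t+1}f\le q\osc S_tf$ for $t\geq2$, with $q<1$ independent of $f$. By the linear Schauder estimates, $S_tf$ converges exponentially in $C^\infty(X)$ to a constant. In particular, there is $T_0$ such that
\[
\osc S_{T_0}f\le\delta/2\qquad\text{whenever }0\le f\le\delta .
\]

\emph{Step 2: large oscillation.} Let $a=\min u_0$ and $b=\max u_0$, and suppose that $b-a\geq\delta$. The truncation $f=\min\{u_0-a,\delta\}$ takes values in $[0,\delta]$. Two translates of this one function enclose $u_0$:
\[
a+f\le u_0\le b-\delta+f .
\]
Applying $S_{T_0}$ to these inequalities gives
\[
\osc S_{T_0}u_0\le b-a-\delta+\osc S_{T_0}f\le\osc u_0-\frac\delta2 .
\]
After at most $2\osc u_0/\delta$ such steps the oscillation is at most $\delta$, and Step 1 applies.
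\end{proof}

\subsection{Finite Time Singularities}

We use potentials that depend only on $\operatorname{Re}z$. After a Legendre transform in one variable, an infinite eigenvalue becomes a zero of one second derivative of a smooth solution. We arrange for this derivative to change sign. For a real symmetric matrix $M$, write $\Theta(M)=\operatorname{tr}\arctan M$.

\begin{proof}[Proof of Theorem \ref{sing}]
\emph{Step 1: the transformed flow.} Fix smooth $2\pi$-periodic functions $h$ and $\zeta$ of $\xi\in\R$ as follows. We take $h(\xi)=\xi$ near $0$. The function $\zeta$ is nonnegative with mean $1$, vanishes near $0$, and is positive on the support of $h''$. Since $0<\hat\theta<(n-1)\frac\pi2$, for every small $s>0$ there are real numbers $c_2,\dots,c_n$ with
\[
c_2<0,\qquad\sum_{j\geq2}\arctan c_j=\hat\theta-\frac\pi2+\arctan s .
\]
Let $g$ be a periodic function with $g''=s(1-\zeta)$. In the variables $(\xi,x')=(\xi,x_2,\dots,x_n)$, put
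\[
q=-\frac s2\xi^2+\frac12\sum_{j\geq2}c_jx_j^2,\qquad P=g(\xi)+\delta h(\xi)\cos x_2,
\]
where $\delta\in(0,s)$ is so small that $\delta|h''|\le s\zeta$. Then
\[
\Theta(D^2q)=\hat\theta-\frac\pi2,\qquad(q+P)_{\xi\xi}\le0,\qquad|D^2P|\le Cs,
\]
with $C$ independent of $s$. For $\kappa\in[0,1]$, let $W^\kappa$ solve
\begin{equation}\label{Wflow}
\pa_tW=\Theta(D^2W)+\frac\pi2-\hat\theta,\qquad W(\cdot,0)=q+\kappa P,\qquad W-q\text{ periodic}.
\end{equation}
This is a parabolic equation on a compact torus. So the solutions are smooth on a common interval $[0,t_1]$, and they depend continuously on $\kappa$ in $C^2$.

Consider $W^1$ at $t=0$. The function $W^1_{\xi\xi}$ vanishes near $\{\xi=0\}$. Along the $\xi$-axis near the origin,
\[
D^2W^1=\operatorname{diag}(0,c_2-\delta\xi,c_3,\dots,c_n).
\]
Differentiating \eqref{Wflow} twice along this axis gives
\[
\pa_tW^1_{\xi\xi}(0,0)=-\frac{2c_2\delta^2}{(1+c_2^2)^2}>0 .
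\]
After decreasing $t_1$, we have $W^1_{\xi\xi}(0,t_1)>0$. Fix $\kappa<1$ so close to $1$ that $W=W^\kappa$ satisfies the same inequality. At $t=0$ we have $W_{\xi\xi}\le-(1-\kappa)s<0$. Hence there is a first time $T\in(0,t_1)$ at which $\sup W_{\xi\xi}=0$.

\emph{Step 2: the Legendre transform.} For $t<T$, define
\[
U(x_1,x',t)=\max_\xi\big(W(\xi,x',t)+\xi x_1\big).
\]
This function is smooth. At corresponding points,
\[
x_1=-W_\xi,\qquad U_{x_1}=\xi,\qquad U_{x'}=W_{x'},\qquad U_t=W_t,\qquad U_{x_1x_1}=-1/W_{\xi\xi}.
\]
Thus the graph of $DU$ in $\mathbb C^n$ is the image of the graph of $DW$ under multiplication of the first coordinate by $\sqrt{-1}$. It follows that $\Theta(D^2U)-\Theta(D^2W)\in\frac\pi2+\pi\mathbb Z$. This difference is a continuous function of the matrix $D^2W$ on the convex set $\{W_{\xi\xi}<0\}$, and it equals $\frac\pi2$ on diagonal matrices. So it is always $\frac\pi2$, and \eqref{Wflow} becomes
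\[
\pa_tU=\Theta(D^2U)-\hat\theta .
\]

Put $c_1=1/s$ and $u=U-\frac12\sum_{j=1}^nc_jx_j^2$. Then $u$ has period $\ell_1=2\pi s$ in $x_1$, and period $\ell_j=2\pi$ in the other $x_j$. With $x_j=\operatorname{Re}z_j$, define
\[
X=\prod_{j=1}^n\mathbb C/(\ell_j\mathbb Z+\sqrt{-1}\ell_j'\mathbb Z),\qquad
\omega=\frac{\sqrt{-1}}4\sum_jdz_j\wedge d\bar z_j,\qquad
\chi_0=\frac{\sqrt{-1}}4\sum_jc_j\,dz_j\wedge d\bar z_j,
\]
where the $\ell_j'>0$ are chosen to make $[\chi_0]$ integral. Then $\Theta_\omega(\chi_0)=\hat\theta$, and the eigenvalues of $\chi_0+dd^cu$ are those of $D^2U$. So $u$ is the smooth solution of \eqref{flow} on $[0,T)$. At $t=0$,
\[
|\Theta_\omega(\chi_0+dd^cu)-\hat\theta|=|\Theta(D^2q+\kappa D^2P)-\Theta(D^2q)|\le Cs,
\]
which is less than $\epsilon$ for small $s$. Finally, $\sup U_{x_1x_1}=\sup(-1/W_{\xi\xi})\to\infty$ as $t\to T$.
\end{proof}

\end{document}
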